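\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Parameterization of Infinite Dimensional Stable Manifolds\\ for Parabolic Partial Differential Equations\\ without Non-Resonance Conditions}
\author{Claude}
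\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameterization method represents an invariant manifold by a conjugacy to simple dynamics. For the stable manifold of a parabolic PDE it meets infinitely many non-resonance conditions, and it has therefore been regarded as unavailable. This paper removes the obstruction for semilinear equations with self-adjoint linearization and an analytic nonlinearity that loses no derivatives. In any space dimension, the stable manifold has an analytic chart, on an explicit ball of the phase space, in which the flow is a triangular polynomial system solvable in closed form. The chart is computed by power matching without small divisors, and it yields a bi-Lipschitz conjugacy to the linear semigroup. In one space dimension we prove that the entire global stable manifold is $C^1$ conjugate to the linear semigroup on an open subset of the stable eigenspace. This holds for the Swift-Hohenberg equation at every parameter value and every hyperbolic equilibrium. Examples show that $C^1$ cannot be improved to $C^{1,1}$ in one dimension, and that Lipschitz cannot be improved to $C^1$ in two.
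\end{abstract}

\bigskip
\centerline{{\bf Keywords}}
\centerline{parabolic partial differential equations, stable manifold, parameterization method,}
\centerline{resonances, normal forms, smooth linearization}

\bigskip
\centerline{{\bf AMS subject classifications}}
\centerline{35B40, 35B42, 35K58, 37C15, 37L10, 37L25}

\section{Introduction}

In this paper we construct conjugacies for the \emph{infinite dimensional} stable manifold of an equilibrium of a parabolic PDE, with no hypothesis on resonances. We consider
\begin{equation}\label{eq:main}
\dot u=-Au+N(u)
\end{equation}
on a Hilbert space $X$. The operator $A$ is self-adjoint with compact resolvent, the map $N\colon X\to X$ is analytic and of second order at the origin, and the origin is hyperbolic. Write $S_t$ for the semiflow, $X_s$ for the stable eigenspace and $\cW^s$ for the global stable manifold. The parameterization method \cite{CFL} looks for a chart $K$ of $\cW^s$ solving
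\begin{equation}\label{eq:conj}
S_t(K(\zeta))=K(e^{-tA}\zeta),\qquad t\ge0 .
\end{equation}
Solving \eqref{eq:conj} by power series requires division by the numbers
\begin{equation}\label{eq:divisor}
\delta=\lambda_{i_1}+\dots+\lambda_{i_n}-\lambda_j ,
\end{equation}
formed from the eigenvalues of $A$. For a finite dimensional manifold only finitely many of these can be small. For $\cW^s$ there are infinitely many to control, and they may vanish or accumulate at zero. Van den Berg, Jaquette and Mireles James \cite[Section 1.3]{BJM} identify this as the obstruction to using the method for stable manifolds of PDEs. They parameterize a finite dimensional slow manifold, and enclose the rest of $\cW^s$ locally by a Lyapunov-Perron argument.

We prove three theorems, none of which has an arithmetic hypothesis.
\begin{enumerate}
\item (Theorem \ref{thm:analytic}.) There is an \emph{analytic} chart $P$, on an explicit ball of $X_s$, which conjugates \eqref{eq:main} to a system
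\[
\dot z_j=-\lambda_jz_j+g_j(z_1,\dots,z_{j-1}),\qquad j=1,2,\dots,
\]
with each $g_j$ a polynomial. No spectral gaps are needed.
\item (Theorem \ref{thm:local}.) In the same generality, \eqref{eq:conj} has a \emph{bi-Lipschitz} solution on an explicit ball. It is $C^1$ if the gaps between distinct eigenvalues tend to infinity.
\item (Theorem \ref{thm:global}.) If the eigenvalues are eventually simple and the reciprocals of the gaps are square summable, as is the case in one space dimension, then \eqref{eq:conj} has a solution which is a $C^1$ diffeomorphism from an open subset of $X_s$ onto \emph{all} of $\cW^s$.
\end{enumerate}

The first difficulty is the size of the divisors. We remove a monomial of degree $n$ when $|\delta|\ge\eps n$, and keep part of it in the reduced dynamics otherwise. A threshold proportional to the degree does two things. Division by $\delta$ gains the factor $1/n$ which differentiation loses, so the conjugacy equation becomes a contraction. And the monomials we keep depend only on strictly slower modes, so the reduced dynamics is triangular. To bound the splitting in Sobolev norms we write it as an average over the unitary group $e^{i\tau A}$.

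The second difficulty is that the semiflow cannot be run backward, which the usual proofs of smooth linearization require. Each finite part of a triangular system can be run backward, and the maximum principle in complex time gives estimates independent of the number of modes.

The third difficulty concerns the global manifold. For an ODE one extends a local conjugacy by the backward flow. Here the corresponding formula multiplies the $k$-th coordinate by $e^{\lambda_kT}$, and there is no reason for the result to lie in $X$. We therefore define the high coordinates differently, by comparing each orbit with its asymptotic phases on an infinite sequence of inertial manifolds.

\subsection{Example results for Swift-Hohenberg}

Our main example is the equation studied in \cite{BJM},
\begin{equation}\label{eq:SH}
u_t=-\beta_1u_{xxxx}+\beta_2u_{xx}+u-u^3,\qquad x\in[0,\pi],
\end{equation}
with $u_x=u_{xxx}=0$ at both endpoints. Take any $\beta_1>0$, any $\beta_2\in\R$ and any hyperbolic equilibrium $\tilde u$. Theorem \ref{thm:SH} shows that the whole stable manifold of $\tilde u$ in $H^2$ has a single $C^1$ chart $K$, in which \eqref{eq:SH} is its own linearization at $\tilde u$. Moreover, there is an integer $J$ such that every connecting orbit ending at $\tilde u$ has the form
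\[
u(t)=K\Big(\sum_{j=1}^J\zeta_je^{-\lambda_jt}e_j\Big)\qquad\text{for all }t\in\R ,
\]
where the $e_j$ are the stable eigenfunctions. The analytic chart and the bi-Lipschitz conjugacy also exist on two and three dimensional domains (Theorem \ref{thm:higher}).

The regularity is limited by the equations themselves (Theorem \ref{thm:sharp}). On a segment of parameters, \eqref{eq:SH} has a sink with no $C^{1,1}$ linearization. The Allen-Cahn equation on a square has a sink with a bi-Lipschitz linearization but no $C^1$ linearization.

\subsection{Motivation: connecting orbits between saddles}

Connections from a saddle to a sink have been validated by computer for several parabolic PDEs \cite{CW,RM}, and efficient rigorous integrators are now available \cite{BB,LT}. A connection to a saddle must end on an infinite dimensional stable manifold, a step which \cite{LT} lists as still to be taken. For ODEs one parameterizes both manifolds. The conjugacies then give the dynamics on the two tails of the orbit, and they absorb as much of the orbit as possible.

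For PDEs this strategy has been available on the unstable side \cite{RM}, but has been considered out of reach on the stable side \cite{BJM,GMT}. Our results supply the missing charts. The analytic one comes with a recursion for its coefficients and an a posteriori error bound. We do not carry out a computer assisted proof here.

\subsection{Related work}

Hartman \cite{Hartman} proved that a finite dimensional $C^{1,1}$ contraction is $C^1$ linearizable regardless of resonances. The conjugacy extends to the basin of attraction \cite{LM}, and Kogelbauer and de la Llave \cite{KL} give constructive versions for resonant analytic systems. The Banach space versions of Hartman's theorem, for which see \cite{Newhouse} and its references, assume an invertible linear part. They therefore exclude parabolic equations. Even for invertible maps the theorem can fail, by an example of Rodrigues and Sol\`a-Morales \cite{RS}.

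For parabolic equations, Lu \cite{Lu} and Bates and Lu \cite{BL} proved local \emph{topological} conjugacy in one space dimension, using invariant manifolds and foliations at successive spectral gaps. Section \ref{sec:global} relies on the same geometric objects. The closest recent work is that of Liu, Lu and Shi \cite{LLS}. They prove local topological conjugacy for the Navier-Stokes equations on the three-torus, leaving $C^1$ regularity open, and they describe companion results for reaction-diffusion equations on tori. They reach a triangular form through a homeomorphism, and follow each finite dimensional factor backward to a sphere. Section \ref{sec:local} uses a related idea, in the form of a wave operator \cite{Nelson}. These papers treat full neighborhoods of an equilibrium, or nonlinearities with derivatives, so their results are not contained in ours. On the stable manifold of \eqref{eq:main} we replace homeomorphisms by analytic, bi-Lipschitz or $C^1$ maps. To our knowledge, no Lipschitz or $C^1$ linearization theorem free of non-resonance conditions has appeared for this class of equations.

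Foias and Saut \cite{FS} constructed a triangular Poincar\'e-Dulac normal form for the Navier-Stokes equations. Their normalization takes values in a Fr\'echet or weighted space and is not known to be a chart of the phase space; see the survey \cite{FHS}. Nikolenko \cite{Nikolenko} studied analytic linearization of evolution equations under arithmetic conditions on the spectrum. Keeping more than the exactly resonant monomials is familiar from the sub-resonance normal forms of Guysinsky and Katok \cite{GK}, and allowing polynomial reduced dynamics is part of the method in \cite{CFL}. Theorem \ref{thm:analytic} achieves this for all modes at once, on one ball of the phase space.

\subsection{Organization of the paper}

Section \ref{sec:background} fixes the setting and proves two estimates for multilinear maps. Section \ref{sec:analytic} constructs the analytic chart. Sections \ref{sec:local} and \ref{sec:global} solve \eqref{eq:conj} locally and globally. Section \ref{sec:SH} applies the results to the Swift-Hohenberg equation, and Section \ref{sec:sharp} gives the counterexamples.

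\section{Background and Notation}\label{sec:background}

\subsection{Parabolic PDEs and their semiflows}

Let $X$ be an infinite dimensional real Hilbert space. Let $A$ be self-adjoint, bounded below and invertible, with compact resolvent. Choose an orthonormal basis of eigenvectors $e_j$, $j>-d$, with eigenvalues
\[
\lambda_{1-d}\le\dots\le\lambda_0<0<\lambda_1\le\lambda_2\le\cdots .
\]
Here $d\ge0$ is the Morse index. Write $x_j=\la x,e_j\ra$. The closed span of the $e_j$ with $j\ge1$ is $X_s$, and $E_J=\operatorname{span}\{e_1,\dots,e_J\}$. The orthogonal projections onto these spaces are $\pi_s$ and $\pi_J$. We write $B_r$ for the open ball of radius $r$ in $X_s$, and $\id$ for the identity of $X_s$ or its inclusion in $X$. Norms of multilinear maps are taken on the complexified spaces.

\begin{condition}\label{cond:N}
The map $N\colon X\to X$ is $C^3$, and its derivatives up to order three are bounded on bounded sets. There are $\rho>0$ and symmetric $n$-linear maps $N^{(n)}$ such that $N(u)=\sum_{n\ge2}N^{(n)}(u,\dots,u)$ for $\|u\|\le\rho$, and
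\[
M(s):=\sum_{n\ge2}\|N^{(n)}\|s^n<\infty\qquad\text{for }0\le s\le\rho .
\]
\end{condition}

This condition is in force throughout. It holds for every continuous polynomial without constant and linear terms. The set $\cW^s$ consists of all initial data whose solutions exist for $t\ge0$ and tend to $0$. We use the following standard facts \cite{Henry,Ghidaglia}.
\begin{itemize}
\item[(F1)] $S_t(u)$ is $C^1$ in $u$ on its open domain, uniformly on compact time intervals. Solutions are classical for $t>0$.
\item[(F2)] $S_t$ is injective, and $DS_t(u)$ is injective with dense range. This is backward uniqueness for $\dot v=-Av+V(t)v$ with $V$ bounded, and for the adjoint equation.
\item[(F3)] Two solutions which stay in a sufficiently small ball for all $t\ge0$, and have the same projection $\pi_s$ at $t=0$, coincide.
\end{itemize}

\subsection{Inertial manifolds}

Let $Q_k^-$ and $Q_k^+$ be the orthogonal projections onto the modes $j<k$ and $j\ge k$. The following is the classical inertial manifold theorem \cite{ChowLu,Zelik}. The bounds are read off from the Lyapunov-Perron equation with weight at the middle of the gap.

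\begin{theorem}\label{thm:IM}
Let $F\colon X\to X$ be $C^2$ with $\|F\|,\|DF\|\le\ell$ and $D^2F$ bounded. Suppose $k\ge2$ and $\lambda_k-\lambda_{k-1}\ge\gamma\ge16\ell$. Then there is a $C^1$ map $\Phi\colon Q_k^-X\to Q_k^+X$, with $\|\Phi\|\le\ell/\gamma$ and $\|D\Phi\|\le4\ell/\gamma$, whose graph is invariant for $\dot u=-Au+F(u)$. Solutions on the graph exist for all $t\in\R$, and every solution which is defined and bounded on $\R$ lies on the graph.
\end{theorem}

\subsection{Multilinear maps and their divisors}

A bounded $n$-linear map $T\colon X_s^n\to X$ is determined by its matrix elements $\la T(e_{i_1},\dots,e_{i_n}),e_j\ra$. To each element we attach the divisor $\delta$ of \eqref{eq:divisor}. For a function $f$, we write $f(\delta)T$ for the map obtained by multiplying each element by the value of $f$ at its divisor. For real $\tau$,
\begin{equation}\label{eq:unitary}
e^{i\tau\delta}T=e^{-i\tau A}\,T(e^{i\tau A}\,\cdot\,,\dots,e^{i\tau A}\,\cdot\,),\qquad\text{so}\qquad\|e^{i\tau\delta}T\|=\|T\| .
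\end{equation}

\begin{lemma}\label{lem:mult}
If $f\in H^1(\R)$ and $b>0$, then $f(\delta/b)T$ is bounded, and
\[
\|f(\delta/b)T\|\le\big(\|f\|_{L^2}\|f'\|_{L^2}\big)^{1/2}\|T\| .
\]
\end{lemma}

\begin{proof}
Write $f(s)=\int k(\tau)e^{i\tau s}d\tau$. For $c>0$, the Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\|k\|_{L^1}^2\le\frac\pi c\int(c^2+\tau^2)|k|^2d\tau=\frac12\big(c\|f\|_{L^2}^2+c^{-1}\|f'\|_{L^2}^2\big).
\]
Optimizing in $c$ gives the Carlson-Beurling inequality $\|k\|_{L^1}^2\le\|f\|_{L^2}\|f'\|_{L^2}$. The strong integral $\int k(\tau)e^{i\tau\delta/b}T\,d\tau$ has the required matrix elements. By \eqref{eq:unitary} its norm is at most $\|k\|_{L^1}\|T\|$.
\end{proof}

\begin{lemma}\label{lem:max}
Fix a sign $\pm$ and $b\in\R$. Suppose $T$ has finitely many nonzero matrix elements, and that $\pm\delta\le b$ at each of them. Then $\|e^{\pm s\delta}T\|\le e^{bs}\|T\|$ for $s\ge0$.
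\end{lemma}

\begin{proof}
The function $s\mapsto e^{s(\pm\delta-b)}T$ is holomorphic and bounded on $\operatorname{Re}s\ge0$. Its norm equals $\|T\|$ on the imaginary axis by \eqref{eq:unitary}. Apply the Phragm\'en-Lindel\"of principle.
\end{proof}

\section{The Analytic Chart}\label{sec:analytic}

\begin{remark}\label{rem:constants}
From now on we fix $\eps$ and $r$ with
\begin{equation}\label{eq:radius}
0<\eps\le\lambda_1/4,\qquad 0<2r<\rho,\qquad M'(2r)\le\eps/8 .
\end{equation}
Since $M'(0)=0$, such an $r$ exists for every $\eps$. The only spectral information in \eqref{eq:radius} is $\lambda_1$.
\end{remark}

We look for a chart $P=\id+p$ and a reduced equation
\begin{equation}\label{eq:reduced}
\dot z=-Az+g(z),\qquad z\in X_s .
\end{equation}
Formally, $P$ takes solutions of \eqref{eq:reduced} to solutions of \eqref{eq:main} when
\begin{equation}\label{eq:invariance}
g(z)-\big(Dp(z)Az-Ap(z)\big)=N(z+p(z))-Dp(z)g(z).
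\end{equation}
The operator in parentheses multiplies each matrix element of $p$ by its divisor. We take the common value $F$ of the two sides as the unknown.

\subsection{Splitting the homological equation}

Let $\mathcal A_r$ be the Banach space of power series $F=\sum_{n\ge2}F^{(n)}$, where $F^{(n)}\colon X_s^n\to X$ is symmetric and $n$-linear with real matrix elements, and
\[
\|F\|_r:=\sum_{n\ge2}\|F^{(n)}\|r^n<\infty .
\]
Define $\chi(s)=\max\{1-s^2,0\}$ and $\psi(s)=(1-\chi(s))/s$. Thus $\psi(s)=s$ for $|s|\le1$ and $\psi(s)=1/s$ otherwise.

\begin{definition}
For $F\in\mathcal A_r$ define $g=g[F]$ and $p=p[F]$ by
\begin{equation}\label{eq:split}
g^{(n)}=\chi\Big(\frac\delta{\eps n}\Big)F^{(n)},\qquad p^{(n)}=-\frac1{\eps n}\,\psi\Big(\frac\delta{\eps n}\Big)F^{(n)} .
\end{equation}
\end{definition}

Since $\chi(s)+s\psi(s)=1$, we have
\begin{equation}\label{eq:homological}
g^{(n)}-\delta\,p^{(n)}=F^{(n)}
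\end{equation}
for every matrix element. Direct computation gives $\|\chi\|_{L^2}^2=16/15$ and $\|\chi'\|_{L^2}^2=\|\psi\|_{L^2}^2=\|\psi'\|_{L^2}^2=8/3$. Lemma \ref{lem:mult} therefore yields
\begin{equation}\label{eq:splitbounds}
\|g\|_r\le\tfrac43\|F\|_r,\qquad\sum_{n\ge2}n\|p^{(n)}\|r^n\le\tfrac5{3\eps}\|F\|_r,\qquad\|p\|_r\le\tfrac5{6\eps}\|F\|_r .
\end{equation}

\begin{lemma}\label{lem:triangular}
The map $g$ takes values in $X_s$. Each component $g_j$ is a polynomial of degree less than $\lambda_j/(\lambda_1-\eps)$, which depends only on the $z_i$ with $\lambda_i\le\lambda_j-\lambda_1/2$.
\end{lemma}

\begin{proof}
A nonzero element of $g^{(n)}$ has $\delta<\eps n$, that is,
\[
(\lambda_{i_1}-\eps)+\dots+(\lambda_{i_n}-\eps)<\lambda_j .
\]
Each summand is at least $\lambda_1-\eps>0$. Hence $j\ge1$ and $n<\lambda_j/(\lambda_1-\eps)$. Since $n\ge2$, each $\lambda_{i_l}$ is less than $\lambda_j+\eps-(\lambda_1-\eps)\le\lambda_j-\lambda_1/2$.
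\end{proof}

\subsection{Contraction mapping}

Define
\[
\cT(F)=N\circ(\id+p[F])-Dp[F]\cdot g[F],
\]
where the homogeneous terms are symmetrized.

\begin{proposition}\label{prop:contraction}
The map $\cT$ sends the ball $\{\|F\|_r\le\eps r/10\}$ into itself, with Lipschitz constant at most $3/5$.
\end{proposition}

\begin{proof}
On this ball $\|p\|_r\le r/12$. Multilinear norms are submultiplicative under composition and do not increase under symmetrization. Using $M(s)\le sM'(s)/2$ and \eqref{eq:radius}, we get
\[
\|N\circ(\id+p)\|_r\le M(13r/12)\le\tfrac{13}{192}\eps r .
\]
The Lipschitz constant of this term in $F$ is at most $M'(13r/12)\cdot\frac5{6\eps}\le\frac5{48}$.

The other term is bilinear, and \eqref{eq:splitbounds} gives
\[
\|Dp[F]\cdot g[\tilde F]\|_r\le\Big(\sum_nn\|p^{(n)}\|r^{n-1}\Big)\|g[\tilde F]\|_r\le\frac{20}{9\eps r}\|F\|_r\|\tilde F\|_r .
\]
On the ball it is thus bounded by $\eps r/45$, with Lipschitz constant $4/9$. Finally, $\frac{13}{192}+\frac1{45}<\frac1{10}$ and $\frac5{48}+\frac49<\frac35$.
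\end{proof}

From now on $F$ is the fixed point of $\cT$, and $p$ and $g$ are given by \eqref{eq:split}.

\begin{theorem}\label{thm:analytic}
Assume Condition \ref{cond:N} and \eqref{eq:radius}. The analytic maps $P=\id+p\colon B_r\to X$ and $g\colon B_r\to X_s$ have the following properties.
\begin{enumerate}
\item[(a)] $\|Dp(z)\|\le\frac16$ and $\|g(z)\|\le\frac{2\eps}{15r}\|z\|^2$ on $B_r$. Also $\|Dg(z)\|\le\frac{2\eps}{15}$ for $\|z\|\le r/2$.
\item[(b)] Each $g_j$ is a polynomial in the $z_i$ with $\lambda_i\le\lambda_j-\lambda_1/2$. Its monomials of degree $n$ satisfy $|\delta|<\eps n$.
\item[(c)] Equation \eqref{eq:reduced} generates a semiflow $\varphi_t$ on $B_r$, with $\|\varphi_tz\|\le e^{-\lambda_1t/2}\|z\|$, and
\[
S_t(P(z))=P(\varphi_tz)\qquad\text{for all }z\in B_r,\ t\ge0 .
\]
\item[(d)] $P$ is an analytic embedding onto a submanifold of codimension $d$ contained in $\cW^s$. For each $r'\in(0,r]$, every orbit in $\cW^s$ eventually enters $P(B_{r'})$.
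\end{enumerate}
\end{theorem}

\begin{proof}
We have $\sum n\|p^{(n)}\|r^{n-1}\le1/6$ and $\|g\|_r\le2\eps r/15$ by \eqref{eq:splitbounds}. Together with $n2^{1-n}\le1$, this gives (a). Part (b) follows from \eqref{eq:split} and Lemma \ref{lem:triangular}.

Solutions of \eqref{eq:reduced} in $B_r$ satisfy $\frac d{dt}\|z\|\le-(\lambda_1-2\eps/15)\|z\|$, which gives global existence and decay. For $z\in E_J$, equation \eqref{eq:homological} says that the homogeneous terms of
\begin{equation}\label{eq:weak}
g_j(z)-\la Dp(z)Az,e_j\ra+\lambda_jp_j(z)=F_j(z)
\end{equation}
agree in every degree. This extends to $z\in D(A)$ by approximation in the graph norm. Summing over the degree gives \eqref{eq:weak} on $D(A)\cap B_r$. Now let $z(t)$ solve \eqref{eq:reduced}, and put $u=P(z)$. For $t>0$ the solution is classical, so
\[
\dot u_j=-\lambda_jz_j+g_j(z)+\la Dp(z)(-Az+g(z)),e_j\ra=-\lambda_ju_j+\la F(z)+Dp(z)g(z),e_j\ra .
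\]
Since $F=\cT(F)$, the last term is $\la N(u),e_j\ra$. This holds for every $j$, so $u$ is the mild solution of \eqref{eq:main} starting at $P(z(0))$. This proves (c).

By (a), the map $\pi_sP$ is an analytic diffeomorphism from $B_r$ onto an open neighborhood of $0$ in $X_s$. Hence $P(B_r)$ is an analytic graph, and it lies in $\cW^s$ by (c). If $u(t)\to0$ and $T$ is large, then $\pi_su(T)=\pi_sP(z)$ for a small $z$. By (F3), $u(T)=P(z)$.
\end{proof}

By (b), for every $J$ the vector $\pi_Jz$ obeys a closed polynomial ODE. Thus every Galerkin truncation of \eqref{eq:reduced} is exact. Solving the equations in order shows that each $z_j(t)$ is a finite sum of terms $c\,t^me^{-\mu t}$.

\begin{remark}[Computation and validation]\label{rem:validation}
The term $\cT(F)^{(n)}$ involves only terms of $F$ of lower degree. So $P$ and $g$ are computed by power matching, with no multiplier in \eqref{eq:split} larger than $\max\{1,1/(\eps n)\}$. If $\bar F$ is any approximation with $\|\bar F\|_r\le\eps r/10$, then Proposition \ref{prop:contraction} gives the a posteriori bound
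\[
\|p-p[\bar F]\|_r\le\frac{25}{12\eps}\,\|\cT(\bar F)-\bar F\|_r .
\]
Truncating $p$ after degree $n$ changes $P(z)$ by at most $\frac r{12}(\|z\|/r)^{n+1}$. If $\lambda_1,\dots,\lambda_J$ are non-resonant among themselves and $\eps$ is small, then $g_1=\dots=g_J=0$. Proposition \ref{prop:contraction} also holds, with the same proof, in a weighted $\ell^1$ space over an eigenbasis, since $e^{i\tau A}$ is an isometry there as well.
\end{remark}

The next result controls truncation in the number of modes. The high coordinates decay at nearly their linear rates.

\begin{proposition}\label{prop:decay}
Let $\sigma=1-3\eps/\lambda_1$. Then $\|e^{\sigma tA}\varphi_tz\|\le\|z\|$ for $z\in B_r$ and $t\ge0$. Consequently
\[
\|S_t(P(z))-P(\pi_J\varphi_tz)\|\le\tfrac76\,r\,e^{-\sigma\lambda_{J+1}t}\qquad\text{for all }J\ge1 .
\]
\end{proposition}

\begin{proof}
Fix $J$ and put $y=e^{2\eps t}e^{\sigma tA}\pi_J\varphi_tz$. Then
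\[
\dot y=\big(2\eps-(1-\sigma)A\big)y+\sum_{n\ge2}e^{2\eps(1-n)t}\,\big(e^{-\sigma t\delta}\pi_Jg^{(n)}\big)(y,\dots,y).
\]
By Lemma \ref{lem:max} and Theorem \ref{thm:analytic}(b), the multilinear map in the $n$-th term has norm at most $e^{\eps nt}\|g^{(n)}\|$. As $2(1-n)+n\le0$, we get $\frac d{dt}\|y\|\le-\eps\|y\|+\frac{2\eps}{15r}\|y\|^2$ while $\|y\|\le r$. Hence $\|y(t)\|\le\|z\|$. Let $J\to\infty$ for the first claim, and use $\Lip P\le7/6$ for the second.
\end{proof}

\section{Local Linearization}\label{sec:local}

We now remove $g$ by a change of variables of finite smoothness. Let $\Pi_j$ be the orthogonal projection onto the span of the $e_i$ with $0<\lambda_i\le\lambda_j-\lambda_1/2$. These projections increase with $j$, and $g_j(z)=g_j(\Pi_jz)$. Let $\kappa_j\ge\lambda_1/2$ be the distance from $\lambda_j$ to this set of eigenvalues, with $\kappa_j=\infty$ if the set is empty.

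Fix a smooth function $\vartheta\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$, vanishes on $[1,\infty)$, and has $|\vartheta'|\le3$. We cut off each component using only the variables on which it depends:
\[
G_j(z)=\vartheta\big(2\|\Pi_jz\|/r\big)\,g_j(z),\qquad G^J=\sum_{j=1}^JG_je_j\colon E_J\to E_J .
\]
Each $G^J$ is smooth, and it agrees with $\pi_Jg$ on $E_J\cap B_{r/4}$.

\begin{lemma}\label{lem:DG}
For all $J$ and $z\in E_J$ we have $\|DG^J(z)\|\le2\lambda_1/15$.
\end{lemma}

\begin{proof}
Let $m\le J$ be the largest index with $\|\Pi_mz\|\le r/2$, and put $z^*=\Pi_mz$. For $j>m$ we have $DG_j(z)=0$. For $j\le m$ we have $g_j(z)=g_j(z^*)$ and $Dg_j(z)=Dg_j(z^*)$, so
\[
|DG_j(z)v|\le|Dg_j(z^*)v|+\frac6r\|v\|\,|g_j(z^*)| .
\]
Take the $\ell^2$ norm in $j$ and use Theorem \ref{thm:analytic}(a). This gives $\|DG^J(z)\|\le\frac{2\eps}{15}+3\cdot\frac{2\eps}{15}\le\frac{2\lambda_1}{15}$.
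\end{proof}

\begin{proposition}\label{prop:H}
There is a map $H=\id+w\colon X_s\to X_s$ with $w(0)=0$ and $\Lip w\le1/3$ such that
\begin{equation}\label{eq:Hconj}
H(\varphi_tz)=e^{-tA}H(z)\qquad\text{for }z\in B_{r/4},\ t\ge0 .
\end{equation}
Each $w_j$ is a $C^1$ function of $\Pi_jz$ with $Dw_j(0)=0$. If $\kappa_j\to\infty$, then $H$ is $C^1$.
\end{proposition}

\begin{proof}
Let $\varphi^J_t$ be the flow of $\dot z=-Az+G^J(z)$ on $E_J$. By Lemma \ref{lem:DG} it is defined for all $t\in\R$. The function $y(s)=e^{-sA}\varphi^J_{-s}(z)$ solves
\begin{equation}\label{eq:wave}
y'=-e^{-sA}G^J(e^{sA}y),\qquad y(0)=z .
\end{equation}
The derivative of the right hand side in $y$ is $-e^{s\delta}T$, where $T=DG^J(e^{sA}y)$. The nonzero elements in row $j$ of $T$ have $\delta\le-\kappa_j$. Put $\bar\kappa_m=\inf_{j>m}\kappa_j$. Lemmas \ref{lem:max} and \ref{lem:DG} give
\begin{equation}\label{eq:wavebounds}
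\|e^{s\delta}T\|\le\tfrac{2\lambda_1}{15}e^{-\lambda_1s/2},\qquad\|(I-\pi_m)e^{s\delta}T\|\le\tfrac{2\lambda_1}{15}e^{-\bar\kappa_ms}.
\end{equation}
The first bound has integral $4/15$ over $[0,\infty)$, and $G^J(0)=0$. By Gronwall's inequality, $y(s)$ and $D_zy(s)$ converge as $s\to\infty$, uniformly on bounded sets. The limit $H^J(z)=y(\infty)$ is therefore $C^1$, with
\begin{equation}\label{eq:HJ}
\|DH^J-I\|\le e^{4/15}-1<\tfrac13,\qquad\|(I-\pi_m)(DH^J-I)\|\le\frac{\lambda_1}{5\bar\kappa_m}.
\end{equation}
Shifting $s$ in the limit gives $H^J\circ\varphi^J_t=e^{-tA}H^J$. Also $H^J(0)=0$, and $DH^J(0)=I$ because $DG^J(0)=0$.

In \eqref{eq:wave} the derivative $y_j'$ depends only on $\Pi_jy$, and $\Pi_jy$ solves a closed system. Thus $H^J_j(z)=z_j+w_j(\Pi_jz)$, with $w_j$ independent of $J\ge j$. The bounds \eqref{eq:HJ} are uniform in $J$. So $w=\sum_jw_je_j$ maps $X_s$ to itself, with
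\[
\Lip w\le\tfrac13,\qquad\Lip\big((I-\pi_m)w\big)\le\frac{\lambda_1}{5\bar\kappa_m}.
\]
For $z\in B_{r/4}$ and $t\ge0$ we have $\pi_J\varphi_tz=\varphi^J_t\pi_Jz$, and \eqref{eq:Hconj} follows. If $\kappa_j\to\infty$, then $w$ is the limit in the Lipschitz norm of the $C^1$ maps $\pi_mw$. Hence it is $C^1$.
\end{proof}

\begin{theorem}\label{thm:local}
Assume Condition \ref{cond:N} and \eqref{eq:radius}. Equation \eqref{eq:conj} has a solution $K\colon B_{r/6}\to X$ with $K(0)=0$ and $\Lip(K-\id)\le3/4$. It is a bi-Lipschitz homeomorphism onto a neighborhood of $0$ in the local stable manifold $P(B_r)$. If the gaps between consecutive distinct eigenvalues of $A$ tend to infinity, then $K$ is a $C^1$ diffeomorphism and $DK(0)=\id$.
\end{theorem}

\begin{proof}
By the contraction principle, $H$ is a homeomorphism of $X_s$ with $\Lip H^{-1}\le3/2$ and $\Lip(H^{-1}-\id)\le1/2$. In particular $H^{-1}(B_{r/6})\subset B_{r/4}$. Put $K=P\circ H^{-1}$. Then $\Lip(K-\id)\le\frac12+\frac16\cdot\frac32=\frac34$, and \eqref{eq:conj} follows from \eqref{eq:Hconj} and Theorem \ref{thm:analytic}(c). The gap hypothesis implies $\kappa_j\to\infty$. In that case $H$ is $C^1$, and so is $H^{-1}$.
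\end{proof}

\section{Global Linearization}\label{sec:global}

Throughout this section we assume the following, and put $a=\lambda_1/2$.

\begin{condition}\label{cond:gaps}
The numbers $\gamma_k=\min\{\lambda_k-\lambda_{k-1},\lambda_{k+1}-\lambda_k\}$ are positive for all large $k$, and the sum of $\gamma_k^{-2}$ over these $k$ is finite.
\end{condition}

\subsection{The global stable manifold}

We recall the usual manifold structure on $\cW^s$ \cite[Section 6.1]{Henry}. By Theorem \ref{thm:analytic}, $\cW^s$ is the increasing union of the sets $\cW_T=S_T^{-1}(P(B_{r/4}))$. Since $DS_T$ has dense range, $S_T$ is transverse to the submanifold $P(B_{r/4})$ of finite codimension. Each $\cW_T$ is therefore a $C^1$ submanifold of $X$ of codimension $d$, and is open in $\cW_{T'}$ for $T'>T$. We give $\cW^s$ the resulting structure of an injectively immersed manifold.

Let $\cC_a$ be the space of continuous curves in $X$ with norm $\sup_{t\ge0}e^{at}\|u(t)\|<\infty$. Then
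\begin{equation}\label{eq:orbitmap}
u\mapsto(S_tu)_{t\ge0}\quad\text{is a $C^1$ map from $\cW^s$ to $\cC_a$.}
\end{equation}
On $P(B_{r/4})$ this follows from the implicit function theorem, applied in $\cC_a$ to the variation of constants formula for \eqref{eq:reduced}. Indeed, the derivative of the integral term has norm at most $\frac{2\eps}{15}(\lambda_1-a)^{-1}<1$. On $\cW_T$ it then follows from (F1).

\subsection{Coordinates from inertial manifolds}

For $R\ge1$ let $N_R(u)=\vartheta(\|u\|/2R)N(u)$. This map agrees with $N$ for $\|u\|\le R$. Put $\ell(R)=1+\sup(\|N_R\|+\|DN_R\|)$. By Condition \ref{cond:gaps} we can choose $R_k\to\infty$ so slowly that
\begin{equation}\label{eq:omega}
\omega_k:=\ell(R_k)/\gamma_k\quad\text{is square summable.}
\end{equation}
We consider only $k\ge2$ so large that $\gamma_k>0$ and $\omega_k\le1/16$. Theorem \ref{thm:IM} provides an inertial manifold $\cM_k$ for the \emph{$k$-th modified equation} $\dot u=-Au+N_{R_k}(u)$. It is the graph of a map $\Phi_k\colon Q_k^-X\to Q_k^+X$ with $\|\Phi_k\|\le\omega_k$ and $\|D\Phi_k\|\le4\omega_k$.

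\begin{definition}\label{def:Wk}
A \emph{$k$-companion} of $u\in\cW^s$ is a solution $\bar u(t)\in\cM_k$ of the $k$-th modified equation such that $\|S_tu-\bar u(t)\|=O(e^{-\lambda_kt})$ as $t\to\infty$. When the companion and the limit exist, we put
\[
W_k(u)=\lim_{t\to\infty}e^{\lambda_kt}\la S_tu-\bar u(t),e_k\ra .
\]
\end{definition}

There is at most one $k$-companion. To see this, let $\xi$ be the $Q_k^-$ part of the difference of two solutions on $\cM_k$. Then $\frac d{dt}\|\xi\|\ge-(\lambda_{k-1}+2\ell(R_k))\|\xi\|$, and $\lambda_{k-1}+2\ell(R_k)<\lambda_k$. So $\xi=O(e^{-\lambda_kt})$ forces $\xi=0$.

Solutions on $\cM_k$ exist for all real times. Hence $W_k(u)$ is defined if and only if $W_k(S_Tu)$ is, and
\begin{equation}\label{eq:Wkconj}
W_k(S_Tu)=e^{-\lambda_kT}W_k(u).
\end{equation}

The main estimate says that, up to a square summable error, $W_k(u)$ is a bounded multiple of the $k$-th coefficient of $u$. Define
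\[
v_k(t,u)=\la DN(S_tu)e_k,e_k\ra,\qquad m_k(u)=\exp\int_0^\infty v_k(t,u)\,dt .
\]

\begin{proposition}\label{prop:Wk}
Each $u_*\in\cW^s$ has a neighborhood $\cU$ in $\cW^s$, and constants $k_*$ and $C$, with the following property. For all $k\ge k_*$ the function $W_k$ is defined and $C^1$ on $\cU$, and
\[
W_k(u)=m_k(u)\la u,e_k\ra+\mathcal E_k(u),\qquad\|\mathcal E_k\|_{C^1(\cU)}\le C\omega_k .
\]
\end{proposition}

\begin{proof}
Write $u(t)=S_tu$, and let $D_u$ denote differentiation in a chart of $\cW^s$. By \eqref{eq:orbitmap} we can choose $\cU$ so that $\|u(t)\|+\|D_uu(t)\|\le C_0e^{-at}$. All constants below are independent of $k$ and of $u\in\cU$, and we increase $k_*$ finitely many times. We write $x^\perp=x-\la x,e_k\ra e_k$.

\emph{Step 1: solutions close to $u(t)$.} The function $u(t)+e^{-\lambda_kt}Y(t)$ solves \eqref{eq:main} exactly when
\[
\dot Y=-(A-\lambda_k)Y+B(t,Y,u),\qquad B=\int_0^1DN\big(u(t)+\theta e^{-\lambda_kt}Y\big)Y\,d\theta .
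\]
Put $\tilde B=B-DN(u(t))Y$. Since $DN(0)=0$ and $\lambda_k\ge a$, Condition \ref{cond:N} gives, for $\|Y\|\le1$,
\begin{equation}\label{eq:Bbounds}
\|B\|+\|D_YB\|+\|D_uB\|\le C_1e^{-at},\qquad\|\tilde B\|+\|D_Y\tilde B\|+\|D_u\tilde B\|\le C_1e^{-\lambda_kt}.
\end{equation}
It also shows that $B$ is a $C^1$ map into $\cC_a$, as a function of $u\in\cU$ and of a bounded continuous curve $Y$.

For $\eta\in Q_k^+X$ consider the equation
\begin{equation}\label{eq:leaf}
Y(t)=e^{-t(A-\lambda_k)}\eta+\cG\big[B(\cdot,Y,u)\big](t),
\end{equation}
where
\[
\cG[f](t)=\int_0^te^{-(t-s)(A-\lambda_k)}Q_k^+f(s)\,ds-\int_t^\infty e^{-(t-s)(A-\lambda_k)}Q_k^-f(s)\,ds .
\]
As $\lambda_k$ is simple and at distance $\gamma_k$ from the other eigenvalues,
\begin{equation}\label{eq:Green}
\la\cG[f](t),e_k\ra=\int_0^t\la f(s),e_k\ra\,ds,\qquad\|\cG[f](t)^\perp\|\le\frac2{\gamma_k}\sup_s\|f(s)\| .
\end{equation}
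The constant $C_1$ need not be small, so we use a weight. Let
\[
\Theta(t)=4C_1\int_0^te^{-as}ds,\qquad b=e^{-\Theta(\infty)},\qquad|Y|=\sup_{t\ge0}e^{-\Theta(t)}\|Y(t)\| .
\]
On the ball $|Y|\le b$ we have $\|Y(t)\|\le1$. By \eqref{eq:Bbounds} and \eqref{eq:Green}, the right hand side of \eqref{eq:leaf} has Lipschitz constant at most $\frac14+2C_1/(b\gamma_k)$ there. This is at most $\frac12$ for large $k$. Also $B(t,0,u)=0$. So for $\|\eta\|<b/2$ there is a solution $Y=Y(t;u,\eta)$ with $|Y|\le2\|\eta\|$. It is $C^1$ in $(u,\eta)$, with derivatives bounded by $C$ uniformly in $t$. We have $Q_k^+Y(0)=\eta$. By \eqref{eq:Green}, $Q_k^-Y(0)$ and its derivatives are bounded by $C/\gamma_k$.

\emph{Step 2: the companion.} The point $u+Y(0)$ lies on $\cM_k$ exactly when
\begin{equation}\label{eq:meet}
\eta=\Phi_k\big(Q_k^-u+Q_k^-Y(0;u,\eta)\big)-Q_k^+u .
\end{equation}
We have $\|Q_k^+u\|\le\|Q_k^+u_*\|+\|u-u_*\|$. So we may shrink $\cU$ and increase $k_*$ until $\|Q_k^+u\|\le b/8$ and $\omega_k\le b/8$. For large $k$ the right hand side of \eqref{eq:meet} is then a contraction of the ball $\|\eta\|\le b/4$. Its fixed point $\eta(u)$ is $C^1$, and the bounds on $\Phi_k$ give
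\begin{equation}\label{eq:eta}
\|\eta(u)+Q_k^+u\|_{C^1(\cU)}\le C\omega_k .
\end{equation}
From now on $Y(t)=Y(t;u,\eta(u))$. The solution $\bar u(t)=u(t)+e^{-\lambda_kt}Y(t)$ is bounded by $C_0+1$, which is less than $R_k$ for large $k$. So it solves the $k$-th modified equation. It starts on $\cM_k$, and hence it is the $k$-companion of $u$.

\emph{Step 3: the limit.} Let $\alpha(t)=\la Y(t),e_k\ra$. Then $\dot\alpha=\la B,e_k\ra$, so $W_k(u)=-\alpha(\infty)$ exists and is $C^1$ in $u$. We write this equation as
\[
\dot\alpha=v_k(t,u)\,\alpha+q(t),\qquad q(t)=\la DN(u(t))Y(t)^\perp+\tilde B,e_k\ra .
\]
Equations \eqref{eq:Bbounds}, \eqref{eq:leaf} and \eqref{eq:Green} give $\|Y(t)^\perp\|_{C^1(\cU)}\le C(e^{-\gamma_kt}+\gamma_k^{-1})$. Moreover $\|DN(u(t))\|_{C^1(\cU)}\le Ce^{-at}$ and $\lambda_k\ge\gamma_k$. Hence
\[
\int_0^\infty\|q(t)\|_{C^1(\cU)}dt\le C/\gamma_k\le C\omega_k,\qquad\int_0^\infty\|v_k(t,\cdot)\|_{C^1(\cU)}dt\le C .
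\]
Solving the scalar equation,
\[
\alpha(\infty)=m_k(u)\la\eta(u),e_k\ra+\int_0^\infty\exp\Big(\int_t^\infty v_k(s,u)\,ds\Big)q(t)\,dt .
\]
The result now follows from \eqref{eq:eta}.
\end{proof}

\subsection{The global chart}

Let $k_0$ be the value of $k_*$ given by Proposition \ref{prop:Wk} at $u_*=0$. Every orbit in $\cW^s$ enters the corresponding neighborhood. By \eqref{eq:Wkconj}, for $k\ge k_0$ the function $W_k$ is therefore defined and $C^1$ on all of $\cW^s$. For the finitely many $k$ with $1\le k<k_0$ we use Proposition \ref{prop:H} instead, and define
\[
W_k(u)=e^{\lambda_kT}H_k\big(P^{-1}(S_Tu)\big),\qquad u\in\cW_T .
\]
By \eqref{eq:Hconj} this does not depend on $T$. It is $C^1$ and satisfies \eqref{eq:Wkconj}.

\begin{lemma}\label{lem:shift}
Let $k\ge1$. If $z,\tilde z\in B_{r/4}$ and $z_j=\tilde z_j$ for all $j<k$, then
\[
W_k(P(z))-W_k(P(\tilde z))=z_k-\tilde z_k .
\]
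\end{lemma}

\begin{proof}
For $k<k_0$ this holds because $H_k(z)=z_k+w_k(\Pi_kz)$. Let $k\ge k_0$ and put $\xi(t)=\varphi_tz-\varphi_t\tilde z$. Since \eqref{eq:reduced} is triangular, $\xi_j(t)=0$ for $j<k$ and $\xi_k(t)=e^{-\lambda_kt}\xi_k(0)$. Both $Dg$ and $Dp$ vanish at the origin, so they are $O(e^{-at})$ on the segment joining the two orbits. Thus $\frac d{dt}\|\xi\|\le(-\lambda_k+Ce^{-at})\|\xi\|$, which gives $\xi(t)=O(e^{-\lambda_kt})$. It follows that
\[
S_tP(z)-S_tP(\tilde z)=\xi(t)+O\big(e^{-(\lambda_k+a)t}\big).
\]
The two points therefore have the same $k$-companion. Subtract the limits in Definition \ref{def:Wk}.
\end{proof}

\begin{theorem}\label{thm:global}
Assume Conditions \ref{cond:N} and \ref{cond:gaps}. Then $W=\sum_{k\ge1}W_ke_k$ is a $C^1$ diffeomorphism from $\cW^s$ onto an open set $\Omega\subset X_s$. Its inverse $K\colon\Omega\to\cW^s$ satisfies $K(0)=0$, $DK(0)=\id$, and
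\[
S_t(K(\zeta))=K(e^{-tA}\zeta)\qquad\text{for all }\zeta\in\Omega,\ t\ge0 .
\]
Furthermore, for each $R$ there is a $J$ with the following property. Every solution in $\cW^s$ which is defined on $\R$ and bounded by $R$ has the form $u(t)=K(e^{-tA}\zeta)$, $t\in\R$, with $\zeta\in E_J$.
\end{theorem}

\begin{proof}
Fix $u_*$, and let $\cU$ and $k_*\ge k_0$ be as in Proposition \ref{prop:Wk}. Define $m(u)\in\ell^\infty$ to have entries $m_k(u)$ for $k\ge k_*$, and $1$ for $1\le k<k_*$. Let $\ell^\infty$ act on $X_s$ by diagonal multiplication. On $\cU$ we have
\[
W(u)=m(u)\,\pi_su+\sum_{1\le k<k_*}\big(W_k(u)-\la u,e_k\ra\big)e_k+\sum_{k\ge k_*}\mathcal E_k(u)e_k .
\]
The last series converges in $C^1(\cU,X_s)$ by \eqref{eq:omega}. Its derivative is a norm limit of finite rank operators, so it is compact. By \eqref{eq:orbitmap}, the map $u\mapsto\int_0^\infty DN(S_tu)\,dt$ is $C^1$ with values in the bounded operators. Taking diagonal entries and exponentiating shows that $m\colon\cU\to\ell^\infty$ is $C^1$, and that $m(u)$ is invertible. Thus $W$ is $C^1$ into $X_s$.

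For fixed $x\in X_s$, the map $\mu\mapsto\mu x$ from $\ell^\infty$ to $X_s$ is compact. Therefore
\[
DW(u)=m(u)\,\pi_s|_{T_u\cW^s}+\text{compact}.
\]
Both $T_u\cW^s$ and $X_s$ have codimension $d$ in $X$. So $DW(u)$ is Fredholm of index zero.

Next we show that $DW(u)$ is injective. Let $v\ne0$ be tangent to $\cW^s$ at $u$, and choose $T$ with $S_Tu=P(z)$, $z\in B_{r/4}$. By (F2), $DS_T(u)v=DP(z)\xi$ with $\xi\ne0$. Let $k$ be the first index with $\xi_k\ne0$. Apply Lemma \ref{lem:shift} to $z+s\xi$ and $z$, and differentiate in $s$. With \eqref{eq:Wkconj} this gives $DW_k(u)v=e^{\lambda_kT}\xi_k\ne0$. Hence $DW(u)$ is invertible, and $W$ is a local diffeomorphism.

Suppose $W(u)=W(\tilde u)$. For large $T$ write $S_Tu=P(z)$ and $S_T\tilde u=P(\tilde z)$ with $z,\tilde z\in B_{r/4}$. Then $W(P(z))=W(P(\tilde z))$. Lemma \ref{lem:shift} and induction on $k$ give $z=\tilde z$, and (F2) gives $u=\tilde u$. So $W$ is a diffeomorphism onto an open set.

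The conjugacy equation and $W(0)=0$ follow from \eqref{eq:Wkconj}. For $k<k_0$ we have $DW_k(0)=\la\cdot,e_k\ra$ by Proposition \ref{prop:H}. For $k\ge k_0$ the eigenvalue $\lambda_k$ is simple, so \eqref{eq:Wkconj} makes $DW_k(0)$ a multiple of $\la\cdot,e_k\ra$. The multiple is $1$ by Lemma \ref{lem:shift}.

Finally, choose $J\ge k_0$ with $R_k\ge R$ for all $k>J$. A solution as in the statement is a bounded solution on $\R$ of the $k$-th modified equation for each $k>J$. It lies on $\cM_k$ and is its own $k$-companion, so $W_k$ vanishes along it.
\end{proof}

\section{Application I: The Swift-Hohenberg Equation}\label{sec:SH}

Let $\tilde u$ be an equilibrium of \eqref{eq:SH}. The difference $v=u-\tilde u$ solves \eqref{eq:main} with
\[
A=\beta_1\partial_x^4-\beta_2\partial_x^2-1+3\tilde u^2,\qquad N(v)=-3\tilde uv^2-v^3 .
\]
The operator $A$ is self-adjoint on $L^2(0,\pi)$, with form domain
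\[
X=\{v\in H^2(0,\pi):v_x(0)=v_x(\pi)=0\}.
\]
We give $X$ the equivalent norm $\|(A+c)^{1/2}v\|_{L^2}$, with $c$ large. Then $A$ is self-adjoint on $X$ with the same eigenvalues. The space $X$ is an algebra. Let $c_X$ satisfy $\|vw\|\le c_X\|v\|\|w\|$ on its complexification.

\begin{theorem}\label{thm:SH}
Let $\beta_1>0$ and $\beta_2\in\R$, and let $\tilde u$ be a hyperbolic equilibrium of \eqref{eq:SH}.
\begin{enumerate}
\item[(a)] If $0<\eps\le\lambda_1/4$ and $96\,c_X^2\,r\,(\|\tilde u\|+r)\le\eps$, then $\tilde u+P$ is an analytic chart of the local stable manifold on $B_r$, with all the properties in Theorem \ref{thm:analytic}.
\item[(b)] There is a $C^1$ diffeomorphism $K$ from an open set $\Omega\subset X_s$ onto the global stable manifold of $\tilde u$, with $K(0)=\tilde u$ and $DK(0)=\id$, which conjugates $e^{-tA}$ to the semiflow of \eqref{eq:SH}.
\item[(c)] There is a $J$ such that every orbit connecting an equilibrium to $\tilde u$ equals $K(e^{-tA}\zeta)$ for all $t\in\R$, for some $\zeta\in E_J$.
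\end{enumerate}
\end{theorem}

\begin{proof}
Condition \ref{cond:N} holds for every $\rho$, with $\|N^{(2)}\|\le3c_X^2\|\tilde u\|$ and $\|N^{(3)}\|\le c_X^2$. So $M'(2r)\le12c_X^2r(\|\tilde u\|+r)$, which gives (a).

By the min-max principle, the eigenvalues of $A$ in increasing order differ by at most $3\|\tilde u\|_{L^\infty}^2$ from the ordered values of $\beta_1n^4+\beta_2n^2-1$, $n\ge0$. Hence $\gamma_k\ge c'k^3$ for large $k$ and some $c'>0$. Condition \ref{cond:gaps} holds, and Theorem \ref{thm:global} gives (b).

The energy
\[
\int_0^\pi\Big(\tfrac{\beta_1}2u_{xx}^2+\tfrac{\beta_2}2u_x^2-\tfrac12u^2+\tfrac14u^4\Big)dx
\]
decreases along orbits and is coercive on $X$. At an equilibrium it equals $-\frac14\int u^4\le0$. All connecting orbits therefore lie in one bounded set, and (c) follows from the last assertion of Theorem \ref{thm:global}.
\end{proof}

The same argument gives a global $C^1$ linearization for $u_t=u_{xx}+f(x,u)$ with Neumann conditions, when $f$ is a polynomial in $u$ with smooth coefficients. There $X=H^1$, and $\gamma_k$ grows linearly.

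\begin{remark}[Connections between saddles]
Let $\tilde u_-$ be a second hyperbolic equilibrium, of Morse index $d_-$. Hartman's theorem \cite{Hartman}, applied on its local unstable manifold and extended by the forward flow, gives a $C^1$ linearizing chart $K_u\colon\R^{d_-}\to X$ of its global unstable manifold. By Theorem \ref{thm:SH}, the points on orbits from $\tilde u_-$ to $\tilde u$ correspond exactly to the solutions of
\[
K_u(\theta)=K(\zeta),\qquad\theta\in\R^{d_-},\quad\zeta\in\Omega\cap E_J .
\]
This equation has finitely many unknowns, and no orbit segment has to be inserted between the two charts.
\end{remark}

\begin{theorem}\label{thm:higher}
Let $\mathcal D$ be a smooth bounded domain or a box in $\R^2$ or $\R^3$, and let $X=\{v\in H^2(\mathcal D):\partial_\nu v=0\}$. Theorems \ref{thm:analytic} and \ref{thm:local} apply in $X$ at every hyperbolic equilibrium of
\[
u_t=-\beta_1\Delta^2u+\beta_2\Delta u+u-u^3,\qquad\partial_\nu u=\partial_\nu\Delta u=0,
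\]
with $\beta_1>0$, and at every hyperbolic equilibrium of the Allen-Cahn equation
\begin{equation}\label{eq:AC}
u_t=\Delta u+u-u^3,\qquad\partial_\nu u=0 .
\end{equation}
In particular, the flow on the local stable manifold is analytically conjugate to a triangular polynomial system, and bi-Lipschitz conjugate to its linearization.
\end{theorem}

\begin{proof}
The space $X$ is an algebra, and $N$ is as before. For the first equation $X$ is the form domain of $A$, and we use the norm $\|(A+c)^{1/2}v\|_{L^2}$. For the second it is the domain of $A$, and we use $\|(A+c)v\|_{L^2}$.
\end{proof}

\section{Application II: Limits on the Regularity}\label{sec:sharp}

By a \emph{$C^1$ linearization} we mean a $C^1$ diffeomorphism $K$ between neighborhoods of $0$ in $X_s$ and in $\cW^s$ which solves \eqref{eq:conj}. Then $K(0)=0$, and $DK(0)$ commutes with $e^{-tA}$. Replacing $K$ by $K\circ DK(0)^{-1}$, we may assume $DK(0)=\id$.

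\subsection{The effect of a quadratic resonance}

Let $f_1,f_2,f_3$ be unit eigenvectors of $A$ with positive eigenvalues $\mu_1$, $\mu_2$ and $\mu_1+\mu_2$. We allow $f_1=f_2$. For small $\eta>0$ and $x,y\in(0,\eta]$ put
\[
Z(x,y)=K(xf_1+yf_2)-K(xf_1)-K(yf_2),\qquad\Gamma(x,y)=\frac{\la Z(x,y),f_3\ra}{xy},
\]
and let $\varpi=\sup_{\|\zeta\|\le2\eta}\|DK(\zeta)-\id\|$. Note that $\varpi\to0$ as $\eta\to0$.

\begin{lemma}\label{lem:drift}
We have $|\Gamma(x,y)|\le2\varpi/\max\{x,y\}$, and for $t>0$
\[
\frac d{dt}\Gamma\big(xe^{-\mu_1t},ye^{-\mu_2t}\big)=2\la N^{(2)}(f_1,f_2),f_3\ra+O(\varpi+\eta),
\]
with a constant independent of $x,y,t$ and of the eigenvectors.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Z}
Z(x,y)=\int_0^y\big(DK(xf_1+sf_2)-DK(sf_2)\big)f_2\,ds ,
\end{equation}
and a symmetric formula. So $\|Z\|\le2\varpi\min\{x,y\}$, which is the first claim.

Let $u_1=K(xf_1)=x(f_1+O(\varpi))$ and $u_2=K(yf_2)=y(f_2+O(\varpi))$. Since $DN(u)=O(\|u\|)$,
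\[
N(u_1+u_2+Z)-N(u_1+u_2)=O\big((x+y)\|Z\|\big)=O(\varpi xy).
\]
Also $N(u_1+u_2)-N(u_1)-N(u_2)=2N^{(2)}(u_1,u_2)+O(\eta xy)$. Now let $x$ and $y$ decay at the rates $\mu_1$ and $\mu_2$. By \eqref{eq:conj}, the three terms of $Z$ are solutions of \eqref{eq:main}. Therefore
\[
\frac d{dt}\la Z,f_3\ra=-(\mu_1+\mu_2)\la Z,f_3\ra+xy\big(2\la N^{(2)}(f_1,f_2),f_3\ra+O(\varpi+\eta)\big).
\]
The product $xy$ decays at the rate $\mu_1+\mu_2$, and the second claim follows.
\end{proof}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $0<\beta_1\le1/7$ and $\beta_2=1-7\beta_1$. The sink $\tilde u\equiv1$ of \eqref{eq:SH} has no $C^1$ linearization with Lipschitz derivative.
\item[(b)] The sink $\tilde u\equiv1$ of the Allen-Cahn equation \eqref{eq:AC} on $(0,\pi)^2$ has no $C^1$ linearization in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $N^{(2)}(v,w)=-3vw$.

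(a) The eigenvalue of $A$ on $\cos nx$ is $\beta_1n^4+\beta_2n^2+2>0$. The relation $7\beta_1+\beta_2=1$ says that the value at $n=2$ is twice the value at $n=1$. Take $f_1=f_2$ proportional to $\cos x$, and $f_3$ proportional to $\cos2x$. Then $\la N^{(2)}(f_1,f_2),f_3\ra\ne0$. For small $\eta$, Lemma \ref{lem:drift} shows that $\Gamma$ is unbounded. If $DK$ were Lipschitz, \eqref{eq:Z} would make $\Gamma$ bounded.

(b) Here $A=2-\Delta$, and we may use the norm $\|Av\|_{L^2}$. For $n\ge1$, let $f_1,f_2,f_3$ be the positive multiples of
\[
\cos x_1,\qquad\cos x_1\cos nx_2,\qquad\cos2x_1\cos nx_2
\]
with unit norm. Their eigenvalues are $3$, $3+n^2$ and $6+n^2$. Write $\Gamma_n$ for the corresponding function $\Gamma$. We compute
\[
\la N^{(2)}(f_1,f_2),f_3\ra=-\frac3{2\|\cos x_1\|}\cdot\frac{6+n^2}{3+n^2}.
\]
Suppose a $C^1$ linearization exists. Fix $\eta$ so small that the derivative in Lemma \ref{lem:drift} lies in an interval $[-c_2,-c_1]$, with $c_1>0$, for every $n$.

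Let $T>1$ and $x=\eta e^{-3T}$. For $t\in\{1,T\}$, the linear flow carries the pair $(xe^{3t},\eta)$ in time $t$ to $(x,y_n(t))$, where $y_n(t)=\eta e^{-(3+n^2)t}$. At the starting pair, $|\Gamma_n|\le2\varpi/\eta$. Hence
\begin{equation}\label{eq:gapGamma}
\Gamma_n(x,y_n(1))-\Gamma_n(x,y_n(T))\ge c_1T-c_2-4\varpi/\eta .
\end{equation}
Fix $T$ so that the right hand side is positive. By \eqref{eq:Z} and the continuity of $DK$ at $xf_1$ and at $0$,
\[
\Gamma_n(x,y)-x^{-1}\la(DK(xf_1)-\id)f_2,f_3\ra\to0\qquad\text{as }y\to0,\text{ uniformly in }n .
\]
Both $y_n(1)$ and $y_n(T)$ tend to zero as $n\to\infty$. So the left hand side of \eqref{eq:gapGamma} tends to zero, a contradiction.
\end{proof}

\subsection{Conclusion}

Resonances limit the smoothness of a conjugacy to the linear flow, and Theorem \ref{thm:sharp} shows that in higher dimensions they can rule out $C^1$ regularity. They do not prevent a bi-Lipschitz conjugacy, or a global $C^1$ conjugacy in one dimension. Nor do they prevent an analytic chart, once the reduced dynamics is allowed to be triangular.

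Our proofs leave several things open. They require a self-adjoint linearization and a nonlinearity which maps $X$ to itself. They therefore do not cover the Kuramoto-Sivashinsky, Cahn-Hilliard or Navier-Stokes equations. We do not know whether the bi-Lipschitz conjugacy can be made global in higher dimensions. Finally, the constants in Sections \ref{sec:analytic} and \ref{sec:local} are explicit, but those in Section \ref{sec:global} are not. The analytic chart, with the bounds of Remark \ref{rem:validation} and Proposition \ref{prop:decay}, is thus the natural one to implement in computer assisted proofs.

\begin{thebibliography}{99}

\bibitem{BL} P.W. Bates and K. Lu, \emph{A Hartman-Grobman theorem for the Cahn-Hilliard and phase-field equations}, J. Dynam. Differential Equations \textbf{6} (1994), 101--145.

\bibitem{BB} J.B. van den Berg and M. Breden, \emph{A simple rigorous integrator for semilinear parabolic PDEs}, arXiv:2601.05146 (2026).

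\bibitem{BJM} J.B. van den Berg, J. Jaquette, and J.D. Mireles James, \emph{Validated numerical approximation of stable manifolds for parabolic partial differential equations}, arXiv:2004.14830 (2020).

\bibitem{CFL} X. Cabr\'e, E. Fontich, and R. de la Llave, \emph{The parameterization method for invariant manifolds I: manifolds associated to non-resonant subspaces}, Indiana Univ. Math. J. \textbf{52} (2003), 283--328.

\bibitem{ChowLu} S.-N. Chow and K. Lu, \emph{Invariant manifolds for flows in Banach spaces}, J. Differential Equations \textbf{74} (1988), 285--317.

\bibitem{CW} J. Cyranka and T. Wanner, \emph{Computer-assisted proof of heteroclinic connections in the one-dimensional Ohta-Kawasaki model}, SIAM J. Appl. Dyn. Syst. \textbf{17} (2018), 694--731.

\bibitem{FHS} C. Foias, L. Hoang, and J.-C. Saut, \emph{Navier and Stokes meet Poincar\'e and Dulac}, arXiv:1711.07184 (2017).

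\bibitem{FS} C. Foias and J.-C. Saut, \emph{Linearization and normal form of the Navier-Stokes equations with potential forces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 1--47.

\bibitem{Ghidaglia} J.-M. Ghidaglia, \emph{Some backward uniqueness results}, Nonlinear Anal. \textbf{10} (1986), 777--790.

\bibitem{GMT} J. Gonzalez, J.D. Mireles James, and N. Tuncer, \emph{Finite element approximation of invariant manifolds by the parameterization method}, arXiv:2203.03115 (2022).

\bibitem{GK} M. Guysinsky and A. Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. \textbf{5} (1998), 149--163.

\bibitem{Hartman} P. Hartman, \emph{On local homeomorphisms of Euclidean spaces}, Bol. Soc. Mat. Mexicana \textbf{5} (1960), 220--241.

\bibitem{Henry} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Mathematics, vol. 840, Springer, 1981.

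\bibitem{KL} F. Kogelbauer and R. de la Llave, \emph{Existence and regularity of stable resonant spectral submanifolds and linearization maps}, arXiv:2609.18236 (2026).

\bibitem{LM} Y. Lan and I. Mezi\'c, \emph{Linearization in the large of nonlinear systems and Koopman operator spectrum}, Phys. D \textbf{242} (2013), 42--53.

\bibitem{LT} J.-P. Lessard and A. Takayasu, \emph{Rigorous integration of semilinear parabolic PDEs: forward evolution bounds and projected boundary value problems}, arXiv:2610.29871 (2026).

\bibitem{LLS} R. Liu, K. Lu, and L. Shi, \emph{A Hartman-Grobman theorem for the Navier-Stokes equation on $\mathbb T^3$}, arXiv:2610.08058 (2026).

\bibitem{Lu} K. Lu, \emph{A Hartman-Grobman theorem for scalar reaction-diffusion equations}, J. Differential Equations \textbf{93} (1991), 364--394.

\bibitem{Nelson} E. Nelson, \emph{Topics in dynamics I: flows}, Princeton University Press, 1969.

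\bibitem{Newhouse} S.E. Newhouse, \emph{On a differentiable linearization theorem of Philip Hartman}, arXiv:1510.03779 (2015).

\bibitem{Nikolenko} N.V. Nikolenko, \emph{The method of Poincar\'e normal forms in problems of integrability of equations of evolution type}, Russian Math. Surveys \textbf{41} (1986), no. 5, 63--114.

\bibitem{RM} C. Reinhardt and J.D. Mireles James, \emph{Fourier-Taylor parameterization of unstable manifolds for parabolic partial differential equations: formalism, implementation and rigorous validation}, Indag. Math. \textbf{30} (2019), 39--80.

\bibitem{RS} H.M. Rodrigues and J. Sol\`a-Morales, \emph{An invertible contraction that is not $C^1$-linearizable}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 847--850.

\bibitem{Zelik} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 1245--1327.

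\end{thebibliography}

\end{document}
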